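\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[algoruled,linesnumbered,noend]{algorithm2e}

\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\ICFL}{ICFL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\title{\Large \bf Greatest suffixes and the canonical inverse Lyndon factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bonizzoni, De Felice, Zaccagnino and Zizza associated with each nonempty word $w$ a canonical
factorization $\ICFL(w)$ into inverse Lyndon words. They proved that it is uniquely determined,
that it groups consecutive factors of the Lyndon factorization of $w$ for the inverse order,
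that it is compatible with the sorting of suffixes, and that it is computable in linear time.
We give a short proof of all these statements, starting from the original recursive definition.
The proof shows directly that $\ICFL(w)$ is obtained by repeatedly removing the
lexicographically greatest suffix. Each property then follows in a few lines from one
elementary lemma on greatest suffixes. The only results used without proof are the
Chen--Fox--Lyndon theorem and Duval's algorithm for the ordinary Lyndon factorization.
\end{abstract}

\section{Introduction} \label{intro}

A Lyndon word is a nonempty word that precedes all its proper nonempty suffixes in the
lexicographic order \cite{Lyndon}. Every nonempty word is a nonincreasing product of Lyndon words in
exactly one way \cite{CFL}, and Duval showed how to find this product in linear time \cite{Duval}.
Mantaci, Restivo, Rosone and Sciortino proved that the factorization is also compatible with suffix
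sorting: the suffixes of a product of consecutive factors keep their relative order when they are
extended to the end of the word \cite{MRRS}.

Bonizzoni, De Felice, Zaccagnino and Zizza \cite{BDZZ18} considered the words that follow all their
proper suffixes, and called them \emph{inverse Lyndon words}. A word may be an increasing product
of such words in several ways. One of these products, $\ICFL(w)$, is singled out in \cite{BDZZ18} by a
left-to-right recursion based on the \emph{bounded right extension} of a prefix. The main result
of that paper is that $\ICFL(w)$ has the three features recalled above, and that it is a
\emph{grouping} of $\CFL_{in}(w)$, the Lyndon factorization of $w$ for the inverse order on the
alphabet. The proof is long. It involves conjugacy equations, a case analysis of the ways in which
the two factorizations can overlap, and two subroutines verified through loop invariants.

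Later work has clarified the structure of $\ICFL(w)$. Building on the grouping theorem, the same
authors proved the \emph{border property}: no nonempty word that is both a proper prefix and a suffix
of a factor is a prefix of the next factor \cite{BDZZ21}. They also showed how to pass between
$\CFL_{in}(w)$ and $\ICFL(w)$ \cite{BDZZ24}. The work closest to ours is by Bonizzoni, De Felice,
Riccardi, Zaccagnino and Zizza \cite{BDRZZ}. It shows that the border property characterizes
$\ICFL(w)$ among the inverse Lyndon factorizations, and that the last factor is the longest suffix of
$w$ which is an inverse Lyndon word. It also gives a simpler linear-time algorithm, which starts from
$\CFL_{in}(w)$. However, to identify its factorization with $\ICFL(w)$, it imports the border property
from \cite{BDZZ21}, and so it depends on the original proof.

In this paper we prove the main result of \cite{BDZZ18}, stated as Theorem \ref{main}, without
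assuming any of these results. The longest inverse Lyndon suffix of a word is its greatest suffix,
and we take the repeated removal of the greatest suffix as our starting point. Two observations
connect it with the recursive definition. First, the bounded right extension is itself a greatest
suffix, namely that of the shortest prefix which is not an inverse Lyndon word. Second, the letters to
the left of the greatest suffix can be ignored in every extension of the word. The grouping property,
the compatibility property and the correctness of a single-loop algorithm then follow
from one inequality, Eq.~(\ref{cut}). We need no conjugacy, periodicity, border or failure-function
argument.

Several ingredients are known. The description of the last factor, and the idea of merging the factors
of $\CFL_{in}(w)$ from the right, are due to \cite{BDRZZ}. The cancellation in Lemma \ref{key} is the one
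used by Crochemore and Perrin in their proof of the critical factorization theorem \cite{CP}.
The link between greatest suffixes and Lyndon factorizations goes back to \cite{Duval}; see also
\cite{Koc}. Lemma \ref{test}, the uniqueness step in Lemma \ref{bre} and the chain step in Proposition
\ref{grouping} adapt short arguments of \cite{BDZZ18}, and are proved here in full. Our contribution is
the direct derivation of the whole theorem from Lemma \ref{key}.

Section \ref{prel} fixes the notation, and Section \ref{ILW} contains the two lemmas on which the
proof rests. In Section \ref{canonical} we state the theorem and describe $\ICFL(w)$ by greatest suffixes.
Groupings and suffix sorting are treated in Section \ref{groupings}, and the algorithm in
Section \ref{algo}.

\section{Preliminaries} \label{prel}

\subsection{Words and lexicographic orders}

We fix a totally ordered alphabet $(\Sigma,<)$. As usual, $\Sigma^*$ is the set of words, $1$ is the
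empty word, $\Sigma^+ = \Sigma^* \setminus \{1\}$, and $|w|$ is the length of $w$. If $w = xuy$, then $x$
is a \emph{prefix}, $u$ a \emph{factor} and $y$ a \emph{suffix} of $w$; each is \emph{proper} if it
differs from $w$. The notation $x \leq_p w$ means that $x$ is a prefix of $w$.

We write $x \ll y$ if $x = ras$ and $y = rbt$ for some words $r,s,t$ and letters $a<b$. The
\emph{lexicographic order} $\prec$ and the \emph{inverse lexicographic order} $\prec_{in}$ are the
total orders on $\Sigma^*$ given by
\begin{align*}
x \prec y &\iff x \ll y \text{ or } x \text{ is a proper prefix of } y,\\
x \prec_{in} y &\iff y \ll x \text{ or } x \text{ is a proper prefix of } y.
\end{align*}
Two immediate facts will be used freely. Adding or deleting a common prefix preserves each of the
relations $\ll$, $\prec$, $\prec_{in}$. Moreover, $x \ll y$ implies $xu \ll yv$ for all words $u,v$.

\subsection{The Lyndon factorization for the inverse order}

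An \emph{anti-Lyndon word} is a Lyndon word for $\prec_{in}$, that is, a nonempty word $\ell$ with
$\ell \prec_{in} s$ for all its proper nonempty suffixes $s$. All we need about these words is the
following classical theorem, stated here for the inverse order. A comparison of two letters has unit cost.

\begin{theorem}[\cite{CFL,Duval}] \label{classical}
For each $w \in \Sigma^+$ there is exactly one sequence $\CFL_{in}(w) = (\ell_1,\ldots,\ell_h)$ of
anti-Lyndon words such that $w = \ell_1 \cdots \ell_h$ and
$\ell_1 \succeq_{in} \cdots \succeq_{in} \ell_h$. It can be computed in time $\mathcal{O}(|w|)$.
\end{theorem}

A \emph{chain} in $\CFL_{in}(w)$ is a block of one or more consecutive terms in which every term after
the first is a prefix of the preceding one. The sequence $\CFL_{in}(w)$ is the concatenation of its
maximal chains.

\subsection{Sorting suffixes}

Let $w = xuy$. Following \cite{MRRS}, we say that this occurrence of $u$ has the \emph{compatibility
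property} for $\prec_{in}$ if, for all nonempty suffixes $s,t$ of $u$,
$$s \prec_{in} t \iff sy \prec_{in} ty.$$

\section{Inverse Lyndon words and greatest suffixes} \label{ILW}

\begin{definition}
For $w \in \Sigma^+$, let $\mu(w)$ be the greatest suffix of $w$ with respect to $\prec$.
We call $w$ an \emph{inverse Lyndon word} if $\mu(w) = w$, that is, if $s \prec w$ for all proper
nonempty suffixes $s$ of $w$.
\end{definition}

The word $\mu(w)$ is always an inverse Lyndon word, since it is nonempty and its suffixes are
suffixes of $w$.

\begin{lemma} \label{test}
A word $w \in \Sigma^+$ fails to be an inverse Lyndon word if and only if $x \ll y$ for some prefix $x$
and some factor $y$ of $w$. In particular, the nonempty prefixes of an inverse Lyndon word are inverse
Lyndon words.
\end{lemma}
\begin{proof}
If $x \ll y$, then $w \ll s$ for a suffix $s$ of $w$ beginning with $y$. Conversely, if $w \prec s$ for a
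suffix $s$, then $w \ll s$, because $w$ cannot be a proper prefix of $s$.
\end{proof}

The next lemma is our main tool.

\begin{lemma} \label{key}
Let $w = um \in \Sigma^+$, where $m = \mu(w)$. Then
\begin{itemize}
\item[(1)] $s \ll m$ for every nonempty suffix $s$ of $u$;
\item[(2)] $\mu(uv) = \mu(v)$ for every word $v$ beginning with $m$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $s \prec sm \prec m$, so either $s \ll m$ or $m = st$ for some word $t$. In the second case,
cancelling $s$ in $sm \prec st$ gives $m \prec t$. This is impossible, since $t$ is a suffix of $w$.

(2) A suffix of $uv$ longer than $v$ has the form $sv$ with $s$ as in (1). Hence $sv \ll v$, and $sv$ is not
the greatest suffix.
\end{proof}

\section{The canonical inverse Lyndon factorization} \label{canonical}

\subsection{Definitions and main theorem}

The three definitions below come from \cite{BDZZ18}.

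\begin{definition} \label{def:ILF}
An \emph{inverse Lyndon factorization} of $w \in \Sigma^+$ is a sequence $(m_1,\ldots,m_k)$ of inverse
Lyndon words with $w = m_1 \cdots m_k$ and $m_1 \ll \cdots \ll m_k$. It is a \emph{grouping} of
$\CFL_{in}(w)$ if it arises by splitting each maximal chain of $\CFL_{in}(w)$ into blocks of consecutive
terms and replacing each block by its product.
\end{definition}

\begin{definition} \label{def:bre}
For $w \in \Sigma^+$, let $\Pref_{bre}(w)$ be the set of pairs $(p,\overline{p})$ of inverse Lyndon words
such that
\begin{itemize}
\item[(1)] $p\overline{p}$ is a prefix of $w$ and is not an inverse Lyndon word;
\item[(2)] $pz'$ is an inverse Lyndon word whenever $z'$ is a proper nonempty prefix of $\overline{p}$;
\item[(3)] $p \ll \overline{p}$.
\end{itemize}
For such a pair, $\overline{p}$ is called the \emph{bounded right extension} of $p$.
\end{definition}

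\begin{definition} \label{def:ICFL}
For an inverse Lyndon word $w$, set $\ICFL(w) = (w)$. For any other $w \in \Sigma^+$, take
$(p,\overline{p}) \in \Pref_{bre}(w)$ and write $w = pv$, $p = ras$, $\overline{p} = rb$, with letters
$a<b$. If $\ICFL(v) = (m'_1,\ldots,m'_k)$, set
$$\ICFL(w) = \begin{cases}
(p, m'_1, \ldots, m'_k) & \text{if } \overline{p} \leq_p m'_1,\\
(pm'_1, m'_2, \ldots, m'_k) & \text{if } m'_1 \leq_p r.
\end{cases}$$
\end{definition}

That Definition \ref{def:ICFL} makes sense is part of what has to be proved.

\begin{theorem}[\cite{BDZZ18}] \label{main}
Let $w \in \Sigma^+$.
\begin{itemize}
\item[(i)] Definition \ref{def:ICFL} determines exactly one sequence $\ICFL(w) = (m_1,\ldots,m_k)$, and
this sequence is an inverse Lyndon factorization of $w$.
\item[(ii)] $\ICFL(w)$ is a grouping of $\CFL_{in}(w)$.
\item[(iii)] Each product $m_i \cdots m_j$, $1 \leq i \leq j \leq k$, has the compatibility property for
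$\prec_{in}$.
\item[(iv)] $\ICFL(w)$ can be computed in time $\mathcal{O}(|w|)$.
\end{itemize}
\end{theorem}

The four items are proved in Propositions \ref{equal}, \ref{grouping}, \ref{sorting} and \ref{linear},
respectively.

\subsection{The bounded right extension}

\begin{lemma} \label{bre}
Suppose that $w \in \Sigma^+$ is not an inverse Lyndon word, and let $z$ be its shortest nonempty prefix
that is not one. Then $\Pref_{bre}(w)$ consists of the single pair $(p,\overline{p})$ given by
$$z = p\overline{p}, \qquad \overline{p} = \mu(z).$$
Moreover, $p = ras$ and $\overline{p} = rb$ for some words $r,s$ and letters $a<b$.
\end{lemma}
\begin{proof}
Inverse Lyndon words are closed under nonempty prefixes. So Definition \ref{def:bre} says exactly that
$p\overline{p} = z$, that $\overline{p}$ is an inverse Lyndon word, and that $p \ll \overline{p}$.
The pair with $\overline{p} = \mu(z) \neq z$ satisfies these conditions by Lemma \ref{key}(1).

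Take any pair satisfying them, and write $p = ras$, $\overline{p} = rbt$ with $a<b$. By Lemma \ref{test},
$prb$ is not an inverse Lyndon word, so $t = 1$ by the minimality of $z$.

If there were two such pairs, their second components would be suffixes $rb$ and $r'b$ of $z$, say with
$|r| < |r'|$. Both $ra$ and $r'$ are prefixes of $z$, so $ra \leq_p r'$. The inverse Lyndon word $r'b$
would then have the prefix $ra$ and the suffix $rb$, contrary to Lemma \ref{test}.
\end{proof}

\subsection{$\ICFL(w)$ removes greatest suffixes}

Given $w \in \Sigma^+$, remove its greatest suffix, then the greatest suffix of what is left, and so on
until nothing remains. This yields the unique factorization $G(w) = (m_1,\ldots,m_k)$ of $w$ such that
$m_j = \mu(m_1 \cdots m_j)$ for $1 \leq j \leq k$. By Lemma \ref{key}(1), for $1 \leq j < k$,
\begin{equation} \label{cut}
s \ll m_{j+1} \quad \text{for every nonempty suffix } s \text{ of } m_1 \cdots m_j .
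\end{equation}
Each $m_j$ is an inverse Lyndon word, and Eq.~(\ref{cut}) gives $m_j \ll m_{j+1}$. Thus $G(w)$ is an inverse
Lyndon factorization of $w$.

\begin{proposition} \label{equal}
For every $w \in \Sigma^+$, the sequence $\ICFL(w)$ is well defined and equal to $G(w)$.
\end{proposition}
\begin{proof}
We use induction on $|w|$. If $w$ is an inverse Lyndon word, both sequences are $(w)$. Otherwise, Lemma
\ref{bre} provides a unique pair $(p,\overline{p})$, with $\overline{p} = rb = \mu(p\overline{p})$. Write
$w = pv$. By induction $\ICFL(v) = G(v) = (m'_1,\ldots,m'_k)$. Since $m'_1$ and $rb$ are prefixes of $v$,
exactly one case of Definition \ref{def:ICFL} applies, so $\ICFL(w)$ is well defined.

Put $v_0 = 1$ and $v_j = m'_1 \cdots m'_j$, and let $i$ be the largest index with $v_i \leq_p r$. For $j>i$
the word $v_j$ begins with $\overline{p}$, so Lemma \ref{key}(2) gives $\mu(pv_j) = \mu(v_j) = m'_j$.
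The word $pv_i$ is a proper nonempty prefix of $p\overline{p}$, hence an inverse Lyndon word. Therefore
$$G(w) = (pv_i, m'_{i+1}, \ldots, m'_k).$$
If $i = 0$, then $\overline{p} \leq_p m'_1$, and this is the first case of Definition \ref{def:ICFL}.
If $i>0$, then $v_i$ is an inverse Lyndon word, being a nonempty prefix of $\overline{p}$. So
$v_i = \mu(v_i) = m'_i$, which forces $i = 1$, and this is the second case.
\end{proof}

\begin{example} \label{running}
Let $a<b$ and $w = baababb$. We have $\mu(w) = bb$, and $baaba$ is an inverse Lyndon word, so
$G(w) = (baaba, bb)$. In the recursion, $z = baabab$ and $(p,\overline{p}) = (baa, bab)$. Here $v = babb$
and $\ICFL(v) = (ba, bb)$. Since $ba \leq_p r = ba$, the second case applies and gives $(baaba, bb)$ again.
\end{example}

From now on we write $\ICFL(w) = (m_1,\ldots,m_k)$. We use only Eq.~(\ref{cut}) and the fact that the $m_j$
are inverse Lyndon words.

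\section{Groupings} \label{groupings}

\subsection{Comparing $\ICFL(w)$ with $\CFL_{in}(w)$}

\begin{proposition} \label{grouping}
The sequence $\CFL_{in}(w)$ is the concatenation of the blocks $\CFL_{in}(m_1), \ldots, \CFL_{in}(m_k)$.
Each block $\CFL_{in}(m_j)$ is a chain, and its terms are prefixes of $m_j$. Hence $\ICFL(w)$ is a grouping
of $\CFL_{in}(w)$.
\end{proposition}
\begin{proof}
For $j<k$, let $\ell$ be the last term of $\CFL_{in}(m_j)$ and $\ell'$ the first term of
$\CFL_{in}(m_{j+1})$. By Eq.~(\ref{cut}) we have $\ell \ll m_{j+1}$, so
$\ell' \preceq_{in} m_{j+1} \prec_{in} \ell$. The concatenation of the blocks is thus nonincreasing for
$\prec_{in}$, and it equals $\CFL_{in}(w)$ by the uniqueness in Theorem \ref{classical}.

The first term of $\CFL_{in}(m_j)$ is a prefix of $m_j$. Suppose that a term $\ell$ of this block is a prefix
of $m_j$ and is followed in the block by $\ell'$. Since $\ell' \preceq_{in} \ell$, either $\ell \ll \ell'$ or
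$\ell' \leq_p \ell$. Lemma \ref{test} excludes the former, so $\ell' \leq_p \ell \leq_p m_j$. By induction, the
block is a chain of prefixes of $m_j$. In particular, it lies within one maximal chain of $\CFL_{in}(w)$.
\end{proof}

\subsection{Compatibility with suffix sorting}

In \cite{BDZZ18}, the next statement is deduced from the grouping property and the theorem of
\cite{MRRS}, an argument that applies to every grouping. For $\ICFL(w)$ it follows directly from
Eq.~(\ref{cut}).

\begin{proposition} \label{sorting}
For $1 \leq i \leq j \leq k$, the factor $u = m_i \cdots m_j$ has the compatibility property for $\prec_{in}$.
\end{proposition}
\begin{proof}
We may assume $j<k$. Put $y = m_{j+1} \cdots m_k$, and let $s,t$ be nonempty suffixes of $u$. As the order is
total, it suffices to prove that $s \prec_{in} t$ implies $sy \prec_{in} ty$. If $t \ll s$, then $ty \ll sy$.
Otherwise $t = sx$, where $x$ is a nonempty suffix of $u$. Then Eq.~(\ref{cut}) gives $xy \ll y$, and again
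$ty = sxy \ll sy$.
\end{proof}

\section{A linear-time algorithm for $\ICFL$} \label{algo}

It remains to locate the ends of the blocks of Proposition \ref{grouping}. Algorithm \ref{alg} does this from
right to left, with one test for each pair of adjacent terms of $\CFL_{in}(w)$. Factors of $w$ are stored as
pairs of positions, so two adjacent factors are concatenated in constant time.

\begin{algorithm}[htb!]
\SetKwInOut{PRE}{Input}
\SetKwInOut{POST}{Output}
\PRE{A nonempty word $w$}
\POST{$\ICFL(w)$}
$(\ell_1,\ldots,\ell_h) \gets \CFL_{in}(w)$\;
$m \gets \ell_h$\;
$L \gets$ the empty list\;
\For{$i \gets h-1$ {\bf down to} $1$}{
  \eIf{$\ell_i \ll m$}{
    prepend $m$ to $L$\;
    $m \gets \ell_i$\;
  }{
    $m \gets \ell_i m$\;
  }
}
prepend $m$ to $L$\;
\Return $L$\;
\caption{Merge-from-right}
\label{alg}
\end{algorithm}

\begin{proposition} \label{linear}
Algorithm \ref{alg} returns $\ICFL(w)$ in time $\mathcal{O}(|w|)$.
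\end{proposition}
\begin{proof}
We show, by downward induction on $i$, that the test $\ell_i \ll m$ succeeds exactly when $\ell_i$ and
$\ell_{i+1}$ lie in different blocks. Let $\ell_{i+1}$ lie in the block of $m_j$. By induction, when the test
is made, $m$ is the suffix of $m_j$ that starts at $\ell_{i+1}$. If $\ell_i$ lies in the same block, then it is
a prefix of $m_j$ by Proposition \ref{grouping}, and the test fails by Lemma \ref{test}. Otherwise $m = m_j$ and
$\ell_i$ is a suffix of $m_{j-1}$, so the test succeeds by Eq.~(\ref{cut}). Hence the output is
$(m_1,\ldots,m_k)$.

The first line takes linear time by Theorem \ref{classical}. The test for the index $i$ compares at most
$|\ell_i|$ pairs of letters, and $|\ell_1| + \cdots + |\ell_h| = |w|$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}
For the word $w = baababb$ of Example \ref{running}, we have $\CFL_{in}(w) = (baa, ba, b, b)$, which is a single
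chain. The algorithm tests $b \ll b$, then $ba \ll bb$, then $baa \ll ba$. Only the second test succeeds, and the
output is $(baaba, bb)$.
\end{example}

\end{document}
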